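\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=violet]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\ppch}{\pp^{\mathrm{ch}}}
\newcommand{\eech}{\ee^{\mathrm{ch}}}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\sta}{\mathrm P(\cc^k)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bv}{\mathbf v}
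\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Erg}{{\bf (Erg)}}
\newcommand{\Pur}{{\bf (Pur)}}
\newcommand{\Inv}{{\bf (Inv)}}
\newcommand{\SI}{{\bf (SI)}}

\begin{document}

\title[Quantum Trajectories. Linear Response]{Quantum Trajectories. Linear Response, Regularity of Entropy \& Strong Irreducibility.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known limit theorems for quantum trajectories concern a fixed measurement. This paper determines how the stationary regime depends on the measurement. Assuming only that the averaged channel has a unique invariant state, the Lyapunov exponent is shown to be continuously differentiable in the Kraus operators, with a log-Lipschitz gradient. This modulus is optimal. Neither purification nor invertibility is required, and the theorem also covers the entropy rate of imperfect measurements and of hidden Markov chains, and the von Neumann entropy density of finitely correlated states. Under purification, the invariant measure is shown to obey linear response. Finally, for purifying, irreducible and invertible Kraus operators, second order response holds for all perturbations if and only if they are strongly irreducible.
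\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system that interacts with a stream of probes, each of which is then measured, evolves at random. The resulting process is called a quantum trajectory. It is the standard description of many experiments in quantum optics; see \cite{HR06}. In such an experiment the measurement depends on parameters that are adjustable or imperfectly known, such as a coupling strength or the basis of a detector. Stationary averages are expected to respond linearly to a small change of these parameters. We ask whether this is true, and what happens at the next order.

Mathematically, a measurement is a family of matrices $v(a)$, indexed by the outcomes, with $\int v^*v\dd\lambda=\id$. The trajectory is the Markov chain on $\sta$ with kernel
\[
\Pi f(\hat x)=\int f(v(a)\cdot\hat x)\,\|v(a)x\|^2\dd\lambda(a).
\]
Its stationary regime is described by an invariant measure $\nu$, and by the Lyapunov exponent $\gamma$ of the product of the observed matrices. The number $-2\gamma$ is the entropy rate of the outcomes.

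Under a purification and an ergodicity assumption, $\nu$ is unique \cite{BFPP19} and the chain satisfies limit theorems \cite{BFP23}. Benoist, Hautec\oe ur and Pellegrini \cite{BHP24} proved that $\Pi$ has a spectral gap on H\"older functions and that two tiltings of $\Pi$ are analytic; see also \cite{Ha25}. A tilting changes the weights of the transitions but not the maps $\hat x\mapsto v(a)\cdot\hat x$. A change of the measurement moves these maps. In general $\Pi$ is then not even continuous in operator norm, and analytic perturbation theory does not apply. Without purification the invariant measure need not be unique \cite{BPS24}, and there may be no gap to perturb. Stationary response was recently studied in \cite{ZYZCW26}, for perturbations of a finite reference dynamics.

The analogy with products of i.i.d.\ matrices suggests poor regularity. For invertible matrices, the top exponent is continuous \cite{AEV23}. Le Page proved that it is H\"older under strong irreducibility and contractivity \cite{LP89}. Halperin's example shows that the H\"older exponent can be arbitrarily small \cite{ST85}, and without strong irreducibility H\"older continuity can fail \cite{DKS19}. For singular matrices even continuity is lost: for a rank one projection and a rotation, the exponent is finite at almost every angle and equals $-\infty$ on a dense set. The dependence of the entropy rate on parameters is also an old subject for hidden Markov chains, whose entropy was first studied by Blackwell \cite{Bl57}. Han and Marcus proved analyticity under positivity assumptions \cite{HM06} and obtained expansions at special boundary points \cite{HM10}. For finitely correlated states \cite{FNW92}, continuity estimates for the entropy density are available \cite{DT23}. We know of no earlier differentiability result, in any of these settings, that assumes only ergodicity.

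We show that Born's rule gains two derivatives over the i.i.d.\ theory. Our main result is that, as soon as the averaged channel has a unique invariant state, the entropy rate $s$ of any output of the system satisfies
\begin{equation}\label{eq:intro}
|s(\theta+h)+s(\theta-h)-2s(\theta)|\le C|h|^2\log\tfrac1{|h|}
\end{equation}
along any $C^2$ family of measurements. In particular $s$ and $\gamma$ are $C^1$. Under purification the invariant measure obeys the same bound, and its derivative is given by a Kubo formula. We then determine, for invertible matrices, when the logarithm is really present. Under Le Page's assumptions $\gamma$ and $\nu$ are $C^{2+\beta}$ for some $\beta>0$. At every purifying measurement that is irreducible but not strongly irreducible, the modulus in \eqref{eq:intro} is attained. Strong irreducibility, which \cite{BFPP19,BHP24} showed to be unnecessary for the ergodic theory, is thus exactly what second order response requires.

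The proof of \eqref{eq:intro} does not use the operator $\Pi$. It combines three known ideas. First, after a change of gauge, the state of $n$ probes varies on the scale $n^{-1/2}$ in the parameter, as in the work of Gu\c t\u a and Kiukas \cite{GK15}. Second, the mutual information between two adjacent blocks of probes is bounded; this is the area law of \cite{WVHC08}. Third, the entropy is affine up to a bounded error, which is the basis of the Alicki--Fannes inequality \cite{AF04} and of Ribe's quasi-linear functional \cite{Ri79}. The new step is to apply the entropy functional to the \emph{second difference} of the output state, a signed object, and to double its length. Each doubling costs $O(|h|^2)$ per site, and $O(\log(1/|h|))$ doublings suffice.

\bigskip
Section~\ref{sec:def} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:entropy} proves the regularity of the entropy, Section~\ref{sec:linear} proves linear response, and Section~\ref{sec:second} treats the second order. Three elementary lemmas are collected in the appendix.

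\section{Definitions}\label{sec:def}

We fix $k\ge2$, a standard Borel space $A$ of outcomes with a finite measure $\lambda$, and two finite dimensional Hilbert spaces $\cK$ and $\cL$. The space $\cK$ is the part of a probe that is kept without being measured, and $\cL$ is the part that is lost. We write $\lambda^n$ for $\lambda^{\otimes n}$ and
\[
\Delta^2_h\phi(\theta)=\phi(\theta+h)+\phi(\theta-h)-2\phi(\theta).
\]
The letters $C$ and $c$ denote positive constants that may change from line to line.

A \emph{measurement} is a bounded measurable map $v$ from $A$ to the linear maps $\cc^k\to\cc^k\otimes\cK\otimes\cL$, such that $\int v^*v\dd\lambda=\id$. A \emph{$C^r$ family} is a $C^r$ map $\theta\mapsto v_\theta$ from an open set $\Theta\subset\rr^d$ to $L^\infty$ whose values are measurements. When $A$ is finite the measurements form a Stiefel manifold, and any chart of it is a family.

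For $\omega=(a_1,a_2,\dots)$ let $W_n=v(a_n)\cdots v(a_1)$, where each factor acts on $\cc^k$ and leaves the earlier probes alone. With $\cH=L^2(A,\lambda;\cK\otimes\cL)$, the functions $v$ and $W_n$ define isometries
\[
\bv:\cc^k\to\cc^k\otimes\cH,\qquad \bW_n:\cc^k\to\cc^k\otimes\cH^{\otimes n}.
\]
The averaged channel is $\Phi(X)=\bv^*(X\otimes\id)\bv$, and $\Phi_*$ is its dual.

To a finite rank operator on $\cc^k\otimes\cH^{\otimes n}$ we associate its \emph{output}, a function on $A^n$ with values in the operators on $\cK^{\otimes n}$. It is defined by linearity from
\[
\cN(|\psi\rangle\langle\psi|)(\omega)=\tr_{\cc^k\otimes\cL^{\otimes n}}|\psi(\omega)\rangle\langle\psi(\omega)|.
\]
A bounded function $\sigma$ of this kind is a \emph{density} if $\sigma\ge0$ and $\int\tr\sigma\dd\lambda^n=1$. For every bounded Hermitian valued $D$, positive or not, we set
\begin{equation}\label{eq:S}
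S(D)=-\int\tr\big(D\log|D|\big)\dd\lambda^n .
\end{equation}
For a density this is the usual entropy. If $\rho$ is the unique invariant state of $\Phi_*$, the stationary output and the \emph{entropy rate} are
\[
\sigma_n=\cN(\bW_n\rho\bW_n^*),\qquad s=\lim_{n\to\infty}\tfrac1nS(\sigma_n).
\]
The limit exists by subadditivity, and it is finite by \eqref{eq:rate} below.

\bigskip
A measurement is \emph{perfect} if $\cK=\cL=\cc$. This is the setting of \cite{BFPP19,BHP24}, with $\mu$ the image of $\lambda$ under $v$. Any $\mu$ considered there can be brought to this form without changing $\Pi$, by moving the factor $\|v\|^2$ into the measure. For $\hat x\in\sta$, $x$ denotes a unit representative. For a real function $f$ on $\sta$ we set $\tilde f(\psi)=\|\psi\|^2f(\hat\psi)$ and $\tilde f(0)=0$, so that
\begin{equation}\label{eq:Pin}
\Pi^nf(\hat x)=\int\tilde f(W_nx)\dd\lambda^n .
\end{equation}
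On the Hermitian forms $\hat x\mapsto\langle x,Xx\rangle$, the operator $\Pi$ acts as $\Phi$. In particular the barycenter of a $\Pi$-invariant probability measure is an invariant state.

Let $\pp_{\hat x}$ and $\ppch$ be the laws of $\omega$ whose $n$-step densities are $\|W_nx\|^2$ and $p_n=\frac1k\tr W_n^*W_n$. Under $\ppch$ the matrices $M_n=W_n^*W_n/p_n$ form a bounded martingale. Its limit $M\ge0$ has trace $k$, and
\begin{equation}\label{eq:M}
\mathrm d\pp_{\hat x}=\langle x,Mx\rangle\dd\ppch\le k\dd\ppch;
\end{equation}
see \cite[Section~2]{BFPP19}. The \emph{Lyapunov exponent} is $\gamma=\lim\frac1n\ee\log\|W_n\|$, where the outcomes have the stationary densities $\sigma_n$. By Lemma~\ref{lem:gamma}, for any $\Pi$-invariant probability measure $\nu$,
\begin{equation}\label{eq:gamma}
\gamma=-\tfrac12s=\nu(\ell),\qquad \ell(\hat x)=\int\|vx\|^2\log\|vx\|\dd\lambda .
\end{equation}
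So $\gamma$ is the constant of \cite[Theorem~3.9]{BHP24}.

\section{Results}\label{sec:results}

\subsection{Assumptions}
The main theorem uses a single assumption.

\medskip\noindent\Erg\ The channel $\Phi_*$ has a unique invariant state.\medskip

For perfect measurements this is the ergodicity assumption of \cite{BFPP19,BHP24}. Since $\Phi$ is power bounded, it says that $1$ is an algebraically simple eigenvalue. Hence \Erg\ is an open condition, and $\rho_\theta$ is as smooth as the family. Moreover there is a locally bounded $R=R(\theta)$ with the following property: every Hermitian $X$ with $\tr\rho X=0$ can be written
\begin{equation}\label{eq:R}
X=K-\Phi(K),\qquad K=K^*,\quad\|K\|\le R\|X\|.
\end{equation}
The other assumptions concern perfect measurements.

\medskip\noindent\Pur\ There is no subspace of dimension at least $2$ on which $W_n$ is a multiple of an isometry for all $n$ and almost all $\omega$.

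\medskip\noindent\Inv\ The matrix $v(a)$ is invertible for almost every $a$, with essentially bounded inverse.

\medskip\noindent\SI\ No finite nonempty set of subspaces, all different from $\{0\}$ and $\cc^k$, is mapped into itself by almost every $v(a)$.\medskip

We use \SI, strong irreducibility, only together with \Inv. It then implies irreducibility (absence of a nontrivial invariant subspace), which implies \Erg. Set
\[
g(n)=\int\|{\wedge^2}W_n\|\dd\lambda^n .
\]
This sequence is submultiplicative, and it decays exponentially under \Pur; see \cite[Lemma~3.6]{BFPP19}, restated as \cite[Lemma~4.4]{BHP24}. If \Pur\ fails, then $g(n)\ge1$ for all $n$. So \Pur\ holds if and only if $g(n)<1$ for some $n$, and it is an open condition too.

\subsection{Entropy and Lyapunov exponent}

\begin{theorem}\label{thm:entropy}
Let $(v_\theta)$ be a $C^2$ family of measurements and let $B\subset\Theta$ be a closed ball on which \Erg\ holds. Then, whenever $\theta\pm h\in B$ and $0<|h|\le\frac12$,
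\begin{equation}\label{eq:main}
|\Delta^2_hs(\theta)|\le C\log k\;|h|^2\log\tfrac1{|h|}.
\end{equation}
The constant $C$ depends only on $\sup_BR$, the $C^2$ norm of the family on $B$, $\lambda(A)$ and $\dim\cK$. Consequently $s$ is $C^1$ in the interior of $B$, and locally
\[
|\nabla s(\theta)-\nabla s(\theta')|\le C'|\theta-\theta'|\log\tfrac1{|\theta-\theta'|}.
\]
\end{theorem}

The theorem contains the following cases.
\begin{enumerate}
\item For $\cK=\cL=\cc$, it gives the regularity of $\gamma$. The matrices may be singular, their ranks may change with $\theta$, and purification may fail.
\item For $\cK=\cc$, it gives the regularity of the entropy rate of an imperfect measurement. The contractivity assumption of \cite{ABBP25} is not needed.
\item A hidden Markov chain, which jumps from $i$ to $j$ and emits $a$ with probability $P_a(i,j)$, corresponds to $v(a)=\sum_{i,j}\sqrt{P_a(i,j)}\,|j\rangle\langle i|\otimes|ij\rangle$ with $\cL=\cc^{k^2}$. Its entropy rate is therefore $C^1$ in the variables $\sqrt{P_a(i,j)}$, up to the boundary, wherever the hidden chain has a single recurrent class.
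\item When $A$ is a point, $s$ is the von Neumann entropy density of a $C^*$-finitely correlated state \cite{FNW92}.
\end{enumerate}
Theorem~\ref{thm:entropy} is proved in Section~\ref{sec:entropy}. Theorem~\ref{thm:converse} below shows that its modulus is optimal, already for a qubit with invertible matrices.

\subsection{Linear response}
Under \Pur\ and \Erg\ we write $\nu_\theta$ for the unique invariant measure. The letter $D$ in front of a function on $\cc^k$ denotes its real differential.

\begin{theorem}\label{thm:linear}
Let $(v_\theta)$ be a $C^2$ family of perfect measurements, and assume \Pur\ and \Erg\ at $\theta_0$. The following holds on a ball around $\theta_0$.
\begin{enumerate}
\item For every $f\in C^1(\sta)$, the equation $u-\Pi_\theta u=f-\nu_\theta(f)$ has a solution $u\in C^1(\sta)$, the function $\theta\mapsto\nu_\theta(f)$ is differentiable, and
\begin{equation}\label{eq:kubo}
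\partial_i\nu_\theta(f)=\iint D\tilde u\big(v_\theta(a)x\big)\big[\partial_iv_\theta(a)x\big]\dd\lambda(a)\dd\nu_\theta(\hat x).
\end{equation}
\item For every $f\in C^2(\sta)$ and $0<|h|\le\frac12$,
\[
|\Delta^2_h\nu_\theta(f)|\le C\|f\|_{C^2}|h|^2\log\tfrac1{|h|}.
\]
In particular the derivative \eqref{eq:kubo} is log-Lipschitz in $\theta$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:linear}.

\begin{remark}\upshape
Here purification cannot be dropped. Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. For $P\in\{\id,\mathsf X,\mathsf Y,\mathsf Z\}$ and $|\theta|<1$, set
\[
v_\theta(P,\pm)=8^{-1/2}P\,\big(\id\pm(\theta_1\mathsf X+\theta_2\mathsf Z)\big)^{1/2}.
\]
Then \Erg\ always holds, and $g(1)=(1-|\theta|^2)^{1/2}$, so \Pur\ holds for $\theta\neq0$. On the first axis $\nu_\theta$ is carried by the eigenlines of $\mathsf X$, and on the second axis by those of $\mathsf Z$. Thus $\nu_\theta$ has no limit at $0$, although $\gamma$ is $C^1$ there.
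\end{remark}

\subsection{Second order response}

\begin{theorem}\label{thm:second}
Let $(v_\theta)$ be a $C^3$ family of perfect measurements, and assume \Pur, \Inv\ and \SI\ at $\theta_0$. There are $\beta>0$ and a ball around $\theta_0$ on which $\gamma$ is $C^{2+\beta}$, as is $\theta\mapsto\nu_\theta(f_\theta)$ for every $f\in C^3(\Theta\times\sta)$.
\end{theorem}

The converse uses one explicit perturbation, a small random unitary kick after each measurement. Let $\mathcal B=-\mathcal B$ be a finite set that spans the Hermitian matrices. On $A\times\mathcal B$, with the product of $\lambda$ and the uniform probability, define
\begin{equation}\label{eq:kick}
v_t(a,H)=e^{itH}v(a).
\end{equation}
At $t=0$ this has the same $\mu$, $\Pi$ and $\gamma$ as $v$.

\begin{theorem}\label{thm:converse}
Let $v$ be an irreducible perfect measurement that satisfies \Pur\ and \Inv\ but not \SI. Along the family \eqref{eq:kick}, $\gamma$ is even and, for small $t\ne0$,
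\[
c\,t^2\log\tfrac1{|t|}\le\gamma_0-\gamma_t\le C\,t^2\log\tfrac1{|t|}.
\]
\end{theorem}

Along this family $\gamma_t=\nu_t(\ell)$ with a fixed smooth $\ell$, so the modulus of Theorem~\ref{thm:linear} is optimal too. Together, the two theorems show that an irreducible measurement satisfying \Pur\ and \Inv\ has second order response along all smooth families through its law $\mu$ if and only if it is strongly irreducible. An example for Theorem~\ref{thm:converse} is the pair
\[
\begin{pmatrix}\cos\alpha&0\\0&\sin\alpha\end{pmatrix},\qquad
\begin{pmatrix}0&\cos\alpha\\ \sin\alpha&0\end{pmatrix},\qquad 0<\alpha<\pi/4 .
\]

Finally, as in Halperin's example, the exponent in Theorem~\ref{thm:second} cannot be chosen uniformly. We prove this for the invariant measure only.

\begin{proposition}\label{prop:halperin}
For every $\beta\in(0,1)$ there are an analytic family $(v_t)$ with $k=2$ and three outcomes, satisfying \Pur, \Inv\ and \SI\ at $t=0$, and a smooth $f$, such that $t\mapsto\nu_t(f)$ is not $C^{2+\beta}$ in any neighborhood of $0$.
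\end{proposition}

These three statements are proved in Section~\ref{sec:second}.

\section{Proof of the regularity of the entropy, Theorem~\ref{thm:entropy}}\label{sec:entropy}

Fix $\theta$ and $h=\eps e$, with $|e|=1$, $0<\eps\le\frac12$ and $\theta\pm h\in B$. An index $t$ refers to the parameter $\theta+te$, and the indices $\pm$ refer to $t=\pm\eps$. In this section constants depend only on the quantities listed in the theorem.

\subsection{Variation of the state of $n$ probes}
For $\eta\le1$, call a triple of operators $(X_-,X_0,X_+)$ \emph{$\eta$-regular} if
\[
\|X_0\|\le C,\qquad\|X_\pm-X_0\|\le C\eta,\qquad\|X_++X_--2X_0\|\le C\eta^2 .
\]
A product of two $\eta$-regular triples is $\eta$-regular, because
\begin{align*}
X_+Y_++X_-Y_--2X_0Y_0={}&(X_++X_--2X_0)Y_0+X_0(Y_++Y_--2Y_0)\\
&+\sum_\pm(X_\pm-X_0)(Y_\pm-Y_0).
\end{align*}
If one factor is regular in trace norm, so is the product.

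\begin{lemma}\label{lem:scale}
There is a real number $\alpha$ such that, for every $n\le\eps^{-2}$, the triple $e^{in\alpha t}\bW_{n,t}$, $t\in\{-\eps,0,\eps\}$, is $\sqrt n\,\eps$-regular. Moreover,
\begin{equation}\label{eq:tracenorm}
\big\|\Delta_h^2(\bW_n\rho\bW_n^*)\big\|_1\le Cn\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first fix the gauge, as in \cite{GK15}. Since $\bv_t$ is an isometry, $\bv_0^*\dot\bv_0=iY$ with $Y$ Hermitian. Let $\alpha=-\tr\rho_0Y$. By \eqref{eq:R} there is a Hermitian $K$ with $K-\Phi_0(K)=Y+\alpha\id$ and $\|K\|\le C$. Consider the isometries
\[
\bv'_t=e^{i\alpha t}(e^{itK}\otimes\id)\,\bv_t\,e^{-itK}.
\]
Their derivative $w$ at $t=0$ satisfies $\bv_0^*w=i(\alpha\id+\Phi_0(K)-K+Y)=0$. So
\[
\bv'_\pm=\bv_0\pm\eps w+r_\pm,\qquad\bv_0^*w=0,\qquad\|w\|\le C,\qquad\|r_\pm\|\le C\eps^2 .
\]
Let $\bW'_{n,t}$ be the $n$-step isometry built from $\bv'_t$. Let $J_j$ be the operator that applies $w$ at step $j$ and then $\bv_0$ at the steps $j+1,\dots,n$. Telescoping gives
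\begin{equation}\label{eq:telescope}
\bW'_{n,\pm}-\bW_{n,0}=\pm\eps\sum_{j=1}^nJ_j\bW'_{j-1,\pm}+O(n\eps^2).
\end{equation}
The operators $J_j$ have mutually orthogonal ranges. Indeed, for $i<j$, the steps after $j$ cancel in $J_j^*J_i$, and step $j$ produces the factor $w^*\bv_0=0$. Hence
\[
\Big\|\sum_jJ_jX_j\Big\|\le C\sqrt n\,\max_j\|X_j\|
\]
for any operators $X_j$. With \eqref{eq:telescope} and $n\eps^2\le1$, this gives $\|\bW'_{n,\pm}-\bW_{n,0}\|\le C\sqrt n\,\eps$. Adding the two identities \eqref{eq:telescope}, and using this bound for $j-1$ in place of $n$, we get
\[
\|\bW'_{n,+}+\bW'_{n,-}-2\bW_{n,0}\|\le C\eps\sqrt n\,\max_j\|\bW'_{j-1,+}-\bW'_{j-1,-}\|+Cn\eps^2\le Cn\eps^2 .
\]
Thus $(\bW'_{n,t})$ is $\sqrt n\,\eps$-regular. So is $e^{in\alpha t}\bW_{n,t}=(e^{-itK}\otimes\id)\bW'_{n,t}e^{itK}$, as a product of regular triples.

By duality, \eqref{eq:R} gives $\|\delta\|_1\le2R\|\delta-\Phi_*\delta\|_1$ for every traceless Hermitian $\delta$. Differentiating $\Phi_{*,t}\rho_t=\rho_t$ once and twice then yields $\|\dot\rho_t\|_1+\|\ddot\rho_t\|_1\le C$. So $(\rho_t)$ is $\eps$-regular in trace norm. The phase cancels in $\bW_{n,t}\rho_t\bW_{n,t}^*$, and \eqref{eq:tracenorm} follows.
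\end{proof}

\subsection{Two properties of the entropy}
For densities $\sigma,\sigma'$ and $p\in[0,1]$, we have the classical bounds
\begin{equation}\label{eq:mix}
0\le S\big(p\sigma+(1-p)\sigma'\big)-pS(\sigma)-(1-p)S(\sigma')\le\log2 .
\end{equation}
They follow by integrating the concavity and the subadditivity of $X\mapsto-\tr X\log X$ on positive matrices; see \cite{OP93}. Note also that, by \eqref{eq:S},
\begin{equation}\label{eq:homog}
S(tD)=tS(D)\qquad\text{if }t\ge0\text{ and }\int\tr D\dd\lambda^n=0 .
\end{equation}

\begin{lemma}\label{lem:signed}
If $D=t(\sigma-\sigma')$, where $t\ge0$ and $\sigma,\sigma'$ are densities, then
\[
\big|S(D)-t\big(S(\sigma)-S(\sigma')\big)\big|\le2t\log2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:homog} we may assume $t=1$. If $D=0$ there is nothing to prove. Otherwise, taking positive and negative parts pointwise, write $D=\tau(\zeta-\zeta')$, where $0<\tau\le1$ and $\zeta,\zeta'$ are densities with $\zeta\zeta'=0$. Then $S(D)=\tau(S(\zeta)-S(\zeta'))$. Consider the density
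\[
\bar\sigma=\frac{\sigma+\tau\zeta'}{1+\tau}=\frac{\sigma'+\tau\zeta}{1+\tau}.
\]
By \eqref{eq:mix}, both $S(\sigma)+\tau S(\zeta')$ and $S(\sigma')+\tau S(\zeta)$ lie between $(1+\tau)(S(\bar\sigma)-\log2)$ and $(1+\tau)S(\bar\sigma)$. Their difference is therefore at most $2\log2$ in absolute value.
\end{proof}

For a density $\sigma$ on $2N$ sites, let $\sigma^{(1)}$ and $\sigma^{(2)}$ be its marginals on the first and last $N$ sites, and let $I(\sigma)=S(\sigma^{(1)})+S(\sigma^{(2)})-S(\sigma)$.

\begin{lemma}\label{lem:area}
Let $Q$ be a state supported in the sum of the ranges of $r$ isometries $\bW_{2N,\theta_1},\dots,\bW_{2N,\theta_r}$. Then $0\le I(\cN(Q))\le2\log(rk^2)$.
\end{lemma}

\begin{proof}
The vectors in this sum are bounded functions, so $\cN(Q)$ is a density and all entropies are finite. Let $\mathcal G\subset\cH^{\otimes N}$ be spanned by the vectors $(\langle y|\otimes\id)\bW_{N,\theta_i}x$, with $x,y\in\cc^k$ and $i\le r$. It has dimension at most $rk^2$. The last $N$ steps do not act on the first $N$ probes, so $Q$ is supported in $\cc^k\otimes\mathcal G\otimes\cH^{\otimes N}$. The mutual information of $Q$ between $\mathcal G$ and the other factors is at most $2\log\dim\mathcal G$, by the Araki--Lieb inequality. Mutual information is a relative entropy. It is therefore nonnegative, and it decreases when the state is restricted to a subalgebra on each side \cite{OP93}. The output $\cN(Q)$ is such a restriction.
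\end{proof}

\subsection{Doubling the second difference}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Both marginals of $\sigma_{2N}$ equal $\sigma_N$, because $\bv$ is an isometry and $\rho$ is invariant. Lemma~\ref{lem:area} with $r=1$ gives $0\le2S(\sigma_N)-S(\sigma_{2N})\le4\log k$. Summing over dyadic scales, for $n$ a power of $2$,
\begin{equation}\label{eq:rate}
\big|s-\tfrac1nS(\sigma_n)\big|\le\frac{4\log k}{n}.
\end{equation}
In particular $s$ is finite, and continuous on $B$.

Let $n=2^m$ be the largest power of $2$ with $n\eps^2\le1$, and define
\[
D_N=\sigma_{N,+}+\sigma_{N,-}-2\sigma_{N,0}.
\]
We estimate $S(D_N)$ for $N=1,2,4,\dots,n$.

\smallskip\emph{One site.} The function $D_1/\eps^2$ is bounded by $C$. By \eqref{eq:homog}, $|S(D_1)|\le C\eps^2$.

\smallskip\emph{From $N$ to $2N$ sites.} Let $2N\le n$ and $X=\Delta_h^2(\bW_{2N}\rho\bW_{2N}^*)$. This operator is Hermitian and traceless, and it is supported in the sum of the ranges of three isometries. Its positive and negative parts give
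\[
X=t(Q-Q'),\qquad t=\tfrac12\|X\|_1\le CN\eps^2,
\]
where $Q,Q'$ are states supported in the same sum, and the bound is \eqref{eq:tracenorm}. Let $\zeta=\cN(Q)$ and $\zeta'=\cN(Q')$. Then $D_{2N}=t(\zeta-\zeta')$. Since both marginals of $D_{2N}$ equal $D_N$, we also have
\[
D_N=t(\zeta^{(1)}-\zeta'^{(1)})=t(\zeta^{(2)}-\zeta'^{(2)}).
\]
Apply Lemma~\ref{lem:signed} to these three decompositions, and then Lemma~\ref{lem:area} with $r=3$:
\[
|2S(D_N)-S(D_{2N})|\le t\,|I(\zeta)-I(\zeta')|+6t\log2\le C\log k\;N\eps^2 .
\]
Divide by $2N$ and sum over the $m\le2\log_2(1/\eps)$ scales. With the one site bound, this gives
\begin{equation}\label{eq:SDn}
\tfrac1n|S(D_n)|\le C\log k\;\eps^2\log\tfrac1\eps .
\end{equation}

\smallskip\emph{The last scale.} Let $\bar\sigma=\frac12(\sigma_{n,+}+\sigma_{n,-})$, so that $D_n=2(\bar\sigma-\sigma_{n,0})$. By Lemma~\ref{lem:signed} and \eqref{eq:mix},
\[
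|\Delta_h^2S(\sigma_n)-S(D_n)|\le6\log2 .
\]
Since $1/n\le2\eps^2$, this bound, \eqref{eq:rate} and \eqref{eq:SDn} prove \eqref{eq:main}. The statement on the gradient follows from Lemma~\ref{lem:zygmund}.
\end{proof}

\section{Proof of linear response, Theorem~\ref{thm:linear}}\label{sec:linear}

From now on measurements are perfect, and constants may depend on $k$ and on the family. To remove periodicity, add to $A$ a point of mass $1$ at which $v_\theta=\id$, and divide all matrices by $\sqrt2$. We call this the \emph{lazy} family. Its kernel and channel are $\frac12(\id+\Pi_\theta)$ and $\frac12(\id+\Phi_\theta)$. It has the same invariant measures as the original family, and each of the four assumptions is preserved.

We need the exponential convergence of \cite{BFPP19} to be uniform in the parameter. The proof below is a variant of theirs. We write $\|f\|_{\rm Lip}$ for the sum of the sup norm and the Lipschitz constant.

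\begin{lemma}\label{lem:mixing}
Assume \Pur\ and \Erg\ at $\theta_0$. For the lazy family there are $C,c_0>0$ such that, for all $\theta$ in a ball around $\theta_0$ and all $n$,
\[
\|\Pi_\theta^nf-\nu_\theta(f)\|_\infty\le Ce^{-c_0n}\|f\|_{\rm Lip}.
\]
\end{lemma}

\begin{proof}
Some $g_{\theta_0}(n_0)$ is less than $1$. By continuity and submultiplicativity, $g_\theta(n)\le Ce^{-cn}$ near $\theta_0$. The lazy channel has $1$ as a simple eigenvalue and no other eigenvalue of modulus $1$. So, uniformly near $\theta_0$,
\[
\|\Phi^n_\theta X-\tr(\rho_\theta X)\id\|\le Ce^{-cn}\|X\|.
\]
Let $s_1\ge s_2$ be the top singular values of $W_n$. Let $W_n'$ be a measurable choice of matrix of rank at most one with $\|W_n'\|=s_1$ and $\|W_n-W_n'\|=s_2$. By Lemma~\ref{lem:ext},
\[
|\tilde f(W_nx)-\tilde f(W_n'x)|\le C\|f\|_{\rm Lip}\,s_1s_2=C\|f\|_{\rm Lip}\|{\wedge^2}W_n\|.
\]
The function $x\mapsto\tilde f(W'_nx)$ is a Hermitian form of norm at most $s_1^2\|f\|_\infty$, and $\int s_1^2\dd\lambda^n\le k$. By \eqref{eq:Pin}, there is thus a Hermitian $X_n$ with $\|X_n\|\le k\|f\|_\infty$ and
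\[
|\Pi^n_\theta f(\hat x)-\langle x,X_nx\rangle|\le Cg_\theta(n)\|f\|_{\rm Lip}.
\]
Applying $\Pi^n_\theta$ once more, we see that $\Pi_\theta^{2n}f$ is within $Ce^{-cn}\|f\|_{\rm Lip}$ of a constant. Since $\nu_\theta(\Pi_\theta^{2n}f)=\nu_\theta(f)$ and $\Pi_\theta$ contracts the sup norm, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(1) This part is the usual response argument (see for instance \cite{HMa10}). What makes it work is that the spectral gap holds in the Lipschitz norm. Indeed, by \cite[Theorem~3.2]{BHP24} with $\alpha=1$, the spectrum of $\Pi_\theta$ on Lipschitz functions consists of finitely many simple eigenvalues of modulus $1$ and a part contained in a smaller disc. Hence the series
\[
u=\frac12\sum_{n\ge0}\Big(\frac{\id+\Pi_\theta}2\Big)^n\big(f-\nu_\theta(f)\big)
\]
converges in Lipschitz norm, and it solves the Poisson equation. By \eqref{eq:Pin} and Lemma~\ref{lem:ext}, $\Pi_\theta$ preserves $C^1(\sta)$, which is closed in that norm. So $u$ is $C^1$.

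For $\theta'$ near $\theta$, the invariance of $\nu_{\theta'}$ gives
\[
\nu_{\theta'}(f)-\nu_\theta(f)=\nu_{\theta'}(u-\Pi_\theta u)=\nu_{\theta'}(\Pi_{\theta'}u-\Pi_\theta u).
\]
Since $D\tilde u$ is uniformly continuous on bounded sets, we have, uniformly in $\hat x$,
\[
(\Pi_{\theta'}u-\Pi_\theta u)(\hat x)=\sum_i(\theta'_i-\theta_i)\int D\tilde u(v_\theta x)[\partial_iv_\theta x]\dd\lambda+o(|\theta'-\theta|).
\]
The integrals are continuous in $\hat x$. By Lemma~\ref{lem:mixing}, $\nu_{\theta'}\to\nu_\theta$ weakly as $\theta'\to\theta$. This proves differentiability and \eqref{eq:kubo}.

(2) We work with the lazy family and may assume that $\eps=|h|$ is small. Let $n=\lceil2c_0^{-1}\log(1/\eps)\rceil$ and fix $\hat x$. By Lemma~\ref{lem:mixing}, it suffices to bound $\Delta^2_h\Pi_\theta^nf(\hat x)$.

Let $\psi_t=e^{in\alpha t}\bW_{n,t}x\in L^2(A^n;\cc^k)$, as in Lemma~\ref{lem:scale}. The function $\tilde f$ ignores phases, so $\Pi^n_tf(\hat x)=\int\tilde f(\psi_t)\dd\lambda^n$. By Lemma~\ref{lem:ext}, $D\tilde f$ is Lipschitz and vanishes at $0$. Taylor's formula at $\psi_0(\omega)$ and the Cauchy--Schwarz inequality give
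\[
|\Delta^2_h\Pi_\theta^nf(\hat x)|\le C\|f\|_{C^2}\Big(\|\psi_++\psi_--2\psi_0\|_{L^2}+\sum_\pm\|\psi_\pm-\psi_0\|_{L^2}^2\Big).
\]
By Lemma~\ref{lem:scale} this is at most $C\|f\|_{C^2}\,n\eps^2$, as required. The last statement follows from Lemma~\ref{lem:zygmund}.
\end{proof}

\section{Proofs for second order response}\label{sec:second}

\subsection{A consequence of strong irreducibility}
The next lemma is a form of the properness of stationary measures in \cite{GLP16}. We give a direct proof.

\begin{lemma}\label{lem:proper}
Assume \Inv\ and \SI. For every unit vector $y$, $\langle y,My\rangle>0$ $\ppch$-almost surely. Moreover,
\[
d_n:=\sup_{\hat x,\hat y}\ee_{\hat x}\log\frac{\|W_nx\|}{\|W_ny\|}=o(n).
\]
\end{lemma}

\begin{proof}
For a subspace $V$, let $O_V$ be the event $V\subset\ker M$. Suppose that $\ppch(O_V)>0$ for some $V\neq\{0\}$, and choose such a $V$ of maximal dimension $r$. Then $r<k$, since $\tr M=k$. By maximality, the events attached to distinct subspaces of dimension $r$ are almost surely disjoint. Hence
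\[
\cS=\{V':\dim V'=r,\ \ppch(O_{V'})>1/(2k)\}
\]
is finite. As $\ppch$ is an average of measures $\pp_{\hat x}$, we may fix $\hat x$ with $\pp_{\hat x}(O_V)>0$.

Let $M^{(n)}$ be $M$ evaluated on the sequence $(a_{n+1},a_{n+2},\dots)$. By \Inv, $M$ is a positive multiple of $W_n^*M^{(n)}W_n$. The Markov property and \eqref{eq:M} give
\[
\pp_{\hat x}(O_V\mid a_1,\dots,a_n)=\pp_{W_n\cdot\hat x}(O_{W_nV})\le k\,\ppch(O_{V'})\big|_{V'=W_nV}.
\]
On $O_V$ the left side tends to $1$ almost surely. So, with positive probability, $W_nV\in\cS$ for all large $n$. There is then a nonempty $\cS'\subset\cS$ such that, with positive probability, $W_nV$ eventually stays in $\cS'$ and visits each of its members infinitely often.

Suppose that $\lambda\{a:v(a)V'\notin\cS'\}>0$ for some $V'\in\cS'$. By \Inv, each visit to $V'$ is followed by an exit from $\cS'$ with conditional probability bounded below. The conditional Borel--Cantelli lemma then gives infinitely many exits, which is absurd. So $\cS'$ is invariant, contradicting \SI. This proves the first claim.

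The functions $\hat y\mapsto\ppch(\langle y,My\rangle\le2\eta)$ are upper semicontinuous and decrease to $0$ as $\eta\downarrow0$. By Dini's theorem the convergence is uniform. The logarithm in the definition of $d_n$ is at most $Cn$, and also at most $\frac12\log(k/\langle y,M_ny\rangle)$. By \eqref{eq:M},
\[
d_n\le\tfrac12\log\tfrac k\eta+Cn\Big(\sup_{\hat y}\ppch(\langle y,My\rangle\le2\eta)+\ppch(\|M_n-M\|>\eta)\Big).
\]
Divide by $n$, let $n\to\infty$, and then let $\eta\to0$. Since $d_n\ge0$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}
By \Inv, the function $\ell_\theta(\hat x)$ in \eqref{eq:gamma} is jointly $C^3$ near $\theta_0$. It is therefore enough to treat $\nu_\theta(f_\theta)$. We work with the lazy family, take $c_0$ from Lemma~\ref{lem:mixing}, and set $\delta=c_0/12$.

\smallskip\emph{Step 1: a moment of order larger than two.} For $p\in(0,1]$ let
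\[
Z_n(\theta)=\sup_{\hat x,\hat y}\int\frac{\|W_nx\|^{2+p}}{\|W_ny\|^{p}}\dd\lambda^n
=\sup_{\hat x,\hat y}\ee_{\hat x}\Big(\frac{\|W_nx\|}{\|W_ny\|}\Big)^p .
\]
This sequence is submultiplicative. By Lemma~\ref{lem:proper}, we can fix $n_0$ with $d_{n_0}\le\delta n_0/2$ at $\theta_0$. By \Inv, $Z_{n_0}(\theta_0)\le1+pd_{n_0}+O(p^2)$, which is less than $e^{p\delta n_0}$ for small $p$. Fix such a $p$. By continuity there is a closed ball $B$ around $\theta_0$, on which \Inv\ and Lemma~\ref{lem:mixing} hold, such that
\[
Z_n(\theta)\le Ce^{p\delta n}\qquad(\theta\in B,\ n\ge0).
\]
Fix $\hat x$. Set $\psi_\theta=W_{n,\theta}x$ and $\xi=\|\partial\psi_\theta\|/\|\psi_\theta\|$, where $\partial$ is the gradient in $\theta$. By Leibniz's rule, $\partial\psi_\theta$ is the sum over $j\le n$ of the terms $T_j\,\partial v(a_j)\,W_{j-1}x$, where $T_j=v(a_n)\cdots v(a_{j+1})$. Integrating first over $a_{j+1},\dots,a_n$, we find
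\[
\int\frac{\|T_j\,\partial v(a_j)W_{j-1}x\|^{2+p}}{\|T_j\,v(a_j)W_{j-1}x\|^{p}}\dd\lambda^n
\le CZ_{n-j}\int\|W_{j-1}x\|^2\dd\lambda^{j-1}=CZ_{n-j}.
\]
Minkowski's inequality then gives
\begin{equation}\label{eq:xi}
\ee_{\hat x}\,\xi^{2+p}\le Cn^{2+p}e^{p\delta n}.
\end{equation}

\smallskip\emph{Step 2: H\"older norm at time $n$.} Let $\phi_n(\theta)=\Pi^n_\theta f_\theta(\hat x)=\int\tilde f_\theta(\psi_\theta)\dd\lambda^n$. Since $\bW_n$ is a product of isometries, Leibniz's rule gives $\|\partial^j\psi_\theta\|_{L^2}\le Cn^j$ for $j\le3$. The Hessian $\partial^2\phi_n$ is the integral of
\[
D^2\tilde f_\theta(\psi)[\partial\psi,\partial\psi]+D\tilde f_\theta(\psi)[\partial^2\psi]+2\,\partial D\tilde f_\theta(\psi)[\partial\psi]+\partial^2\tilde f_\theta(\psi),
\]
symmetrized in the parameter indices. Compare its values at $\theta,\theta'\in B$, and put $\eps=|\theta-\theta'|$. By Lemma~\ref{lem:ext} and the Cauchy--Schwarz inequality, all variations contribute $O(n^3\eps)$, except the change of the point $\psi$ inside $D^2\tilde f_\theta$. That one is at most
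\[
C\,\ee_{\hat x}\big[\xi^2\min(1,r)\big],\qquad r=\frac{\|\psi_{\theta'}-\psi_\theta\|}{\|\psi_\theta\|},
\]
where the expectation is taken at $\theta$. Now $\ee_{\hat x}r^2=\|\psi_{\theta'}-\psi_\theta\|_{L^2}^2\le Cn^2\eps^2$. Let $b=2p/(2+p)$. H\"older's inequality and \eqref{eq:xi} give
\[
\ee_{\hat x}\big[\xi^2\min(1,r)\big]\le\big(\ee_{\hat x}\xi^{2+p}\big)^{\frac2{2+p}}\big(\ee_{\hat x}r^2\big)^{\frac p{2+p}}\le Cn^3e^{b\delta n}\eps^b .
\]
The derivatives of $\phi_n$ of order at most two are $O(n^2)$. Hence $\|\phi_n\|_{C^{2+b}(B)}\le Cn^3e^{b\delta n}$.

\smallskip\emph{Step 3: interpolation.} Lemma~\ref{lem:mixing} gives $\|\phi_{n+1}-\phi_n\|_\infty\le Ce^{-c_0n}$. We use the standard inequality
\[
\|\phi\|_{C^{2+b/2}}\le C\|\phi\|_\infty^{\kappa}\|\phi\|_{C^{2+b}}^{1-\kappa},\qquad\kappa=\frac b{4+2b}\ge\frac b6 .
\]
It yields $\|\phi_{n+1}-\phi_n\|_{C^{2+b/2}}\le Cn^3e^{-bc_0n/12}$. Therefore $\phi_n$ converges in $C^{2+b/2}(B)$, and its limit is $\nu_\theta(f_\theta)$. This proves the theorem with $\beta=b/2$.\qed

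\subsection{Proof of Theorem~\ref{thm:converse}}
Since $\mathcal B=-\mathcal B$, the exponent $\gamma_t$ and the state $\rho_t$ are even in $t$. The upper bound is thus given by Theorem~\ref{thm:entropy}. We prove the lower bound. Objects without an index refer to the unperturbed measurement $v$. Write
\[
K_tf(\hat x)=\frac1{|\mathcal B|}\sum_{H\in\mathcal B}f(e^{itH}\cdot\hat x),\qquad\text{so that}\qquad\Pi_t=\Pi K_t .
\]
Unitaries preserve norms, so the function $\ell$ does not depend on $t$.

\smallskip\emph{Step 1: a formula for $\gamma_t-\gamma_0$.} Let $L(q)=q\log q$ and
\[
\Xi_n(\hat x)=\tfrac12\eech L(\langle x,M_nx\rangle),\qquad\Xi(\hat x)=\tfrac12\eech L(\langle x,Mx\rangle).
\]
Then $\Xi_n\to\Xi$ uniformly. The functions $G_n(\hat x)=\int\|W_nx\|^2\log\|W_nx\|\dd\lambda^n$ satisfy $G_{n+1}=\ell+\Pi G_n$. Since $\|W_nx\|^2=p_n\langle x,M_nx\rangle$, the difference $G_n-\Xi_n$ is a Hermitian form. So $\ell+\Pi\Xi_n-\Xi_{n+1}$ is a Hermitian form for every $n$. Passing to the limit, there is a Hermitian $Y$ with
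\[
\ell(\hat x)=\Xi(\hat x)-\Pi\Xi(\hat x)+\langle x,Yx\rangle .
\]
Integrate against $\nu_t$. Using $\nu_t(\Xi)=\nu_t(\Pi K_t\Xi)$ and $\rho_t=\rho_0+O(t^2)$, we get
\begin{equation}\label{eq:diffgamma}
\gamma_t-\gamma_0=(\nu_t\Pi)(K_t\Xi-\Xi)+O(t^2).
\end{equation}

\smallskip\emph{Step 2: the effect of one kick.} Fix $M$, $x$ and $H$. Let $x_r=e^{irH}x$ and $q(r)=\langle x_r,Mx_r\rangle\in[0,k]$. By the Cauchy--Schwarz inequality,
\[
\dot q^2\le Cq,\qquad|\ddot q-2\langle Hx_r,MHx_r\rangle|\le C\sqrt q .
\]
Therefore
\[
(L\circ q)''=\ddot q\,(\log q+1)+\dot q^2/q\le C+2\langle Hx_r,MHx_r\rangle\log(q/k).
\]
(To handle the zeros of $q$, add a constant to $q$ and let it tend to $0$ in the integrated inequality.) The last term is never positive. If $q(0)\le k|t|^{1/2}$, then $q(r)\le C|t|^{1/2}$ for $|r|\le|t|$, and on this interval
\[
(L\circ q)''\le C-\langle Hx,MHx\rangle\log\tfrac1{|t|}.
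\]
The vectors $Hx$, $H\in\mathcal B$, span $\cc^k$. By compactness, the average of $\langle Hx,MHx\rangle$ over $\mathcal B$ is thus at least $c\tr M=ck$. Integrating twice in $r$, and averaging over $H$ and $M$, we obtain
\begin{equation}\label{eq:onekick}
(K_t\Xi-\Xi)(\hat x)\le Ct^2-c\,t^2\log\tfrac1{|t|}\;\ppch\big(\langle x,Mx\rangle\le k|t|^{1/2}\big).
\end{equation}

\smallskip\emph{Step 3: the last probability is bounded below.} As \SI\ fails, there is a finite invariant set $\cS$ of nonzero proper subspaces. Choose it so that all its members have the smallest possible dimension. Almost every $v(a)$ permutes $\cS$. Distinct members intersect trivially, since otherwise their nonzero intersections would form an invariant set of smaller dimension. By irreducibility, $\cS$ has at least two members.

Let $E\neq E'$ be in $\cS$, and let $x\in E$ and $y\in E'$ be unit vectors. The vectors $W_nx$ and $W_ny$ lie in distinct members of $\cS$, so $\|W_nx\wedge W_ny\|\ge c\|W_nx\|\|W_ny\|$. Hence
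\[
\eech\sqrt{\langle x,M_nx\rangle\langle y,M_ny\rangle}=\int\|W_nx\|\|W_ny\|\dd\lambda^n\le Cg(n)\longrightarrow0 .
\]
Let $x$ run through a basis of $E$. We see that $M$ vanishes on $E$ almost surely on the event $\langle y,My\rangle>0$. This event has positive probability, because $\eech\langle y,My\rangle=1$. So $\ppch(E\subset\ker M)\ge c$ for all $E\in\cS$.

Let $\pi_E^\perp$ be the orthogonal projector onto $E^\perp$, and put $\Delta(\hat x)=\min_{E\in\cS}\|\pi^\perp_Ex\|$. If $M$ vanishes on $E$, then $\langle x,Mx\rangle\le k\|\pi_E^\perp x\|^2$. So the probability in \eqref{eq:onekick} is at least $c$ whenever $\Delta(\hat x)\le|t|^{1/4}$.

The smooth function $f(\hat x)=\prod_{E\in\cS}\|\pi_E^\perp x\|^2$ satisfies $f\ge c\Delta^2$, because at most one factor can be small. Its zero set is closed and invariant, so it carries $\nu_0$ by uniqueness. Thus $\nu_0(\Pi f)=0$, and Theorem~\ref{thm:linear} gives $\nu_t(\Pi f)=O(|t|)$. By Markov's inequality,
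\[
(\nu_t\Pi)\big(\Delta>|t|^{1/4}\big)\le C|t|^{1/2}.
\]
Inserting \eqref{eq:onekick} in \eqref{eq:diffgamma} now gives $\gamma_t-\gamma_0\le Ct^2-c\,t^2\log(1/|t|)$, which concludes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:halperin}}
Let $a,b>0$ satisfy $a^2+2b^2=1$, with $\kappa=b/a<1/10$. Let $O$ be a real rotation by an irrational multiple of $\pi$. With the counting measure on three outcomes, set
\[
v_t(1)=e^{it\mathsf X}\diag(a,b),\qquad v_t(2)=\diag(b,a),\qquad v_t(3)=b\,O .
\]
Clearly \Inv\ holds, and \Pur\ holds because $g(1)=2ab+b^2<1$. A finite set of lines invariant under $O$ consists of eigenlines of $O$, and $\diag(a,b)$ maps neither eigenline to an eigenline. So \SI\ holds at $t=0$.

Use the coordinate $z=x_2/x_1$. Choose a smooth $f\ge0$ that vanishes near the real projective line and equals $1$ near the segment $\{iy:1\le y\le2/\kappa\}$. For a real vector $x$, each function $\phi_n$ in the proof of Theorem~\ref{thm:second} vanishes near $t=0$. These functions converge in $C^2$, so $\nu_t(f)$ vanishes at $0$ together with its first two derivatives. If it were $C^{2+\beta}$, it would be $O(|t|^{2+\beta})$.

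Let $t>0$ be small, and define $m$ by $\kappa^m\le t<\kappa^{m-1}$. The matrix $v_t(1)$ acts by
\[
z\mapsto\frac{\kappa z+i\tan t}{1+i\kappa z\tan t}.
\]
This map sends the disc $|z|\le2$ into itself and contracts it by a factor at most $2\kappa$. Its fixed point there is $it/(1-\kappa)+O(t^2)$. After $2m$ outcomes $1$, any point of the disc is within $4(2\kappa)^{2m}=o(t)$ of the fixed point. Then $m$ outcomes $2$ multiply $z$ by $\kappa^{-m}$, which brings it to a point where $f=1$.

Along this word, the modulus of the first coordinate is multiplied by $a(1+O(t))$ at each of the first $2m$ steps, and by $b$ at each of the others. So the word has probability at least
\[
c\,a^{4m}b^{2m}=c\,\kappa^{(2+\beta_0)m}\ge c\,t^{2+\beta_0},\qquad\beta_0=\frac{6\log a}{\log\kappa}.
\]
The barycenter $\rho_t$ of $\nu_t$ tends to $\id/2$, and $|x_1|^2<1/5$ outside the disc. So $\nu_t(|z|\le2)\ge c$, and by invariance $\nu_t(f)\ge c\,t^{2+\beta_0}$. Since $\beta_0\to0$ as $b\to0$, we can choose $b$ with $\beta_0<\beta$. This contradicts the bound $O(|t|^{2+\beta})$.\qed

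\appendix
\section{Some lemmas}

\begin{lemma}\label{lem:ext}
Let $f$ be a real function on $\sta$.
\begin{enumerate}
\item If $f$ is Lipschitz, $|\tilde f(\psi)-\tilde f(\psi')|\le C\|f\|_{\rm Lip}(\|\psi\|+\|\psi'\|)\|\psi-\psi'\|$.
\item If $f$ is $C^1$, then $\tilde f$ is $C^1$ on $\cc^k$ and $\|D\tilde f(\psi)\|\le C\|f\|_{C^1}\|\psi\|$.
\item If $f$ is $C^2$, then $D\tilde f$ is Lipschitz on $\cc^k$ with constant $C\|f\|_{C^2}$.
\item If $f$ is $C^3$, then for $\psi,\psi'\neq0$,
\[
\|D^2\tilde f(\psi)-D^2\tilde f(\psi')\|\le C\|f\|_{C^3}\min\big(1,\|\psi-\psi'\|/\|\psi\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Away from $0$, $\tilde f$ is as regular as $f$, and $D^j\tilde f$ is positively homogeneous of degree $2-j$. This gives (2). Integration along segments gives (1) and (3). For (4), $D^2\tilde f$ is a Lipschitz function of $\psi/\|\psi\|$, and the normalizations of $\psi$ and $\psi'$ are at distance at most $2\min(1,\|\psi-\psi'\|/\|\psi\|)$.
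\end{proof}

\begin{lemma}\label{lem:gamma}
For a perfect measurement satisfying \Erg, Equation~\eqref{eq:gamma} holds.
\end{lemma}

\begin{proof}
We have $\sigma_n\le\|W_n\|^2$ and $\ee[\|W_n\|^2/\sigma_n]\le\int\|W_n\|^2\dd\lambda^n\le k$. By Jensen's inequality,
\[
0\le2\,\ee\log\|W_n\|+S(\sigma_n)\le\log k,
\]
so $\gamma=-s/2$. If $\hat x_0$ has an invariant law $\nu$, the outcomes have the densities $\sigma_n$, and $\ee\log\|W_nx_0\|=n\,\nu(\ell)$. The same argument with $\|W_nx_0\|^2$ in place of $\sigma_n$ gives $\gamma=\nu(\ell)$.
\end{proof}

The last lemma is classical.

\begin{lemma}\label{lem:zygmund}
Let $\phi$ be continuous on a ball of $\rr^d$, with $|\Delta_h^2\phi|\le C|h|^2\log(1/|h|)$ for small $h$. Then $\phi$ is $C^1$ in the interior, and its gradient is locally log-Lipschitz.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth even probability density supported in the unit ball, and let $\phi_r(\theta)=\int\phi(\theta-rh)\chi(h)\dd h$. We work on a smaller ball, with $r$ small. The function $D^2\chi$ is even and has integral zero, so
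\[
\phi_r-\phi=\frac12\int\Delta^2_{rh}\phi\;\chi(h)\dd h,\qquad D^2\phi_r=\frac1{2r^2}\int\Delta^2_{rh}\phi\;D^2\chi(h)\dd h .
\]
These are $O(r^2\log\frac1r)$ and $O(\log\frac1r)$ respectively. The inequality $\|\nabla u\|_\infty\le C(\|u\|_\infty/r+r\|D^2u\|_\infty)$ then gives $\|\nabla(\phi_r-\phi_{r/2})\|_\infty\le Cr\log\frac1r$. Summing over dyadic scales, $\phi$ is $C^1$ and $\|\nabla\phi-\nabla\phi_r\|_\infty\le Cr\log\frac1r$. Taking $r=|\theta-\theta'|$ and using the bound on $D^2\phi_r$ concludes the proof.
\end{proof}

\end{document}
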